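\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\ER}{Erd\H{o}s-R\'enyi}
\newcommand{\hmu}{\hat\mu}

\begin{document}
\title{Error-Free Partial Recovery of Erd\H{o}s-R\'enyi Graph Alignment:\\ Sharp Thresholds and the Optimal Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many vertices of two correlated \ER{} graphs can be matched when the output may not contain a single wrong pair.
When the average degree of the intersection graph diverges, we prove a sharp threshold for every joint edge distribution.
With $I$ the mutual information per vertex pair, all but $o(n)$ vertices can be matched if $nI\ge(2+\epsilon)\log n$, and no positive fraction can be matched if $nI\le(2-\epsilon)\log n$.
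When this degree is bounded, we locate the threshold for matching a positive fraction.
If the noise does not vanish, we also find the optimal fraction, as a tail probability of the largest solution of a distributional fixed point equation.
For graphs of constant average degree, it is the fraction of vertices that have degree at least three in the $2$-core of the intersection graph.
\end{abstract}

Two graphs that describe the same population often come without a common labeling, and graph alignment is the task of restoring one from the edges.
In sparse or noisy graphs some vertices cannot be identified, so the natural output is a partial matching.
It is most useful when every pair in it can be trusted.

Cullina, Kiyavash, Mittal and Poor \cite{CKMP} introduced this error-free form of partial recovery.
They showed that their $k$-core estimator matches $n-o(n)$ vertices with no error if the intersection graph has diverging average degree, the two graphs are mildly sparse, and the correlation is polynomially strong.
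This leaves two questions. How much correlation is really needed? And how many vertices can be matched when the degree is bounded?
We answer both away from the critical points. The upper bound in the second answer assumes that the noise does not vanish.

\subsection*{Related work}
The correlated \ER{} model is due to Pedarsani and Grossglauser \cite{PG}. Its exact recovery threshold was studied by Cullina and Kiyavash \cite{CK} and by Wu, Xu and Yu \cite{WXY}.

Sharp results for partial recovery have so far allowed errors, and they concern two graphs subsampled from a common parent.
For dense parents, Wu, Xu and Yu \cite{WXY} found an all-or-nothing transition at $nI=2\log n$.
For sparse parents, Ding and Du \cite{DD} found the threshold for a positive overlap; see also Ganassali, Lelarge and Massouli\'e \cite{GLM}.
Du \cite{Du} expressed the best overlap through the balanced loads of Hajek \cite{Hajek}, whose limit was identified by Anantharam and Salez \cite{AS}.
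Vassaux \cite{Vassaux} extended this approach to inhomogeneous graphs.
The estimators of \cite{Du,Vassaux} are only guaranteed to make $o(n)$ errors.

The known error-free guarantees are sufficient conditions.
The $k$-core estimator was analyzed further in \cite{GRS,RS,AH}.
R\'acz and Sridhar \cite{RS} show that it is error-free for $k>12t$, where $t$ is the exponent in Theorem~\ref{thm:bounded} below.
Mao, Wu, Xu and Yu \cite{MWXY} and Cheng, Wang and Ying \cite{CWY} give polynomial-time error-free algorithms for constant correlation above Otter's threshold.
We do not address running time, and our estimators take exponential time.

\section{Model}
\subsection{Notation}
Let $\mathcal U_a$ and $\mathcal U_b$ be sets of $n$ vertices.
A \emph{matching} is a subset of $\mathcal U_a\times\mathcal U_b$ in which no vertex occurs twice.
Given graphs $G_a$ and $G_b$ on these sets, the \emph{aligned intersection} $G_\mu$ is the graph on the matching $\mu$ in which $(u_a,u_b)$ and $(v_a,v_b)$ are adjacent when $u_av_a\in G_a$ and $u_bv_b\in G_b$.
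We write $e(\mu)$ for its number of edges, and $e_\mu(S)$ for the number of its edges that meet $S\subseteq\mu$.

Put $x^+=\max(x,0)$ and $[x]_0^1=\min(x^+,1)$.
The abbreviation whp means with probability $1-o(1)$.
The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Correlated graphs}
Let $\mu^*$ be a uniformly random bijection from $\mathcal U_a$ to $\mathcal U_b$.
Given $\mu^*$, the pairs of edge indicators that it aligns are independent copies of $(X_a,X_b)$, where $\Pr[X_a=x,X_b=y]=p_{xy}$.
The law $p$ may depend on $n$.
Its marginal densities are $q_a=p_{11}+p_{10}$ and $q_b=p_{11}+p_{01}$, which we assume lie in $(0,1)$.
Complementing a graph does not change the problem, so without loss of generality
\[
p_{11}p_{00}\ge p_{10}p_{01}\qquad\text{and}\qquad p_{11}\le p_{00}.
\]

Let $q_{xy}$ be the product of the marginals of $p$, and define
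\[
r(x,y)=\frac{p_{xy}}{q_{xy}},\qquad R=r(1,1)=\frac{p_{11}}{q_aq_b},\qquad
I=\sum p_{xy}\log r(x,y),\qquad \chi=\sum q_{xy}(r(x,y)-1)^2 .
\]
In the subsampling model, $1/R$ is the density of the parent graph.
We have $p_{xy}-q_{xy}=(-1)^{x+y}(p_{11}-q_aq_b)$ and $q_a+q_b\le1$.
Hence $r(1,0),r(0,1)\le 1\le r(0,0)\le\min(R,2)$.
Also $I=\sum q_{xy}h(r(x,y))$, where $h(r)=r\log r-r+1\ge(r-1)^2/(2R)$ on $[0,R]$.
These facts give
\begin{equation}\label{basic}
p_{11},q_a,q_b\le\frac1R,\qquad p_{11}(\log R-1)\le I\le p_{11}(\log R+2),\qquad \chi\le2RI .
\end{equation}

\subsection{Estimating a planted alignment}
An estimator is a possibly randomized map from $(G_a,G_b)$ to a matching $\hmu$. It may depend on $p$.

\begin{definition}
The \emph{optimal error-free fraction} $\phi^*$ is the supremum of all $\phi$ for which some estimator satisfies $\hmu\subseteq\mu^*$ and $|\hmu|\ge\phi n$ whp.
\end{definition}

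A pair is \emph{true} if it belongs to $\mu^*$ and \emph{wrong} otherwise.
When convenient, we fix $\mu^*$ and use it to identify $\mathcal U_a$, $\mathcal U_b$ and $\mu^*$ with one set $V$.
The true intersection graph $H=G_{\mu^*}$ has law $G(n,p_{11})$.

For $\theta\in(0,1]$ let $g=1-\theta+\theta r$, and let
\[
L_\theta(\mu)=\prod_{\{(u_a,u_b),(v_a,v_b)\}\subseteq\mu} g\big(G_a(u_av_a),G_b(u_bv_b)\big).
\]
The posterior probability of a bijection $\mu$ is proportional to $L_1(\mu)$, and is a nondecreasing function of $e(\mu)$.
If $p_{10}p_{01}>0$, it is proportional to $\big(\frac{p_{11}p_{00}}{p_{10}p_{01}}\big)^{e(\mu)}$ \cite{CK}.

\subsection{Dense subgraphs and a fixed point equation}
For $\lambda\ge1$, the largest edge-to-vertex ratio of a subgraph of $G(n,\lambda/n)$ converges in probability to a constant $\varrho(\lambda)$ \cite{AS}.
The function $\varrho$ is a continuous increasing bijection of $[1,\infty)$; see \cite[Proposition~1.2]{DD}.
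Let $\lambda_c(t)$ be its inverse.

For $t\ge1$ and $\lambda>0$, consider Hajek's equation \cite{Hajek} for a law on $[0,1]$:
\begin{equation}\label{rde}
\xi\overset{d}{=}[1-t+Y]_0^1,\qquad Y=\xi_1+\dots+\xi_D .
\end{equation}
Here $D\sim\Poi(\lambda)$ and the $\xi_i$ are independent copies of $\xi$, independent of $D$.
The map is monotone and continuous, so iterating it from $\xi\equiv1$ gives a decreasing sequence of laws that converges to the stochastically largest solution.
Write $Y_{\lambda,t}$ for the variable $Y$ of this solution.

\subsection{Results}
\begin{theorem}[Growing degree]\label{thm:growing}
Fix $\epsilon>0$ and let $p$ be arbitrary.
\begin{enumerate}
\item[(a)] If $np_{11}\to\infty$ and $nI\ge(2+\epsilon)\log n$, then $\phi^*=1$.
\item[(b)] If $nI\le(2-\epsilon)\log n$, and either $np_{11}\to\infty$ or $R=n^{o(1)}$, then $\phi^*=0$.
\end{enumerate}
\end{theorem}

The achievability theorem of \cite{CKMP} assumes $np_{11}\to\infty$ together with
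\[
p_{11}\le\frac1{8e^3}\qquad\text{and}\qquad \frac{p_{01}p_{10}}{p_{00}p_{11}}+p_{01}+p_{10}\le n^{-\Omega(1)}.
\]
These conditions force $nI/\log n\to\infty$.
Part (a) removes both of them and replaces them by the optimal requirement on $I$.
The condition $np_{11}\to\infty$ is necessary for $\phi^*=1$ \cite{CKMP}.

\begin{theorem}[Bounded degree]\label{thm:bounded}
Let $np_{11}\to\lambda\in(0,\infty)$ and $R=n^{1/t+o(1)}$, where $1\le t<\infty$. Write $Y=Y_{\lambda,t}$.
\begin{enumerate}
\item[(a)] If $\lambda<\lambda_c(t)$ or $\lambda\le1$, then $\phi^*=0$.
\item[(b)] If $\lambda>\lambda_c(t)$, then $\phi^*\ge\Pr[Y>2t]>0$. If also $R=\omega(n^{1/t})$, then $\phi^*\ge\Pr[Y\ge2t]$.
\item[(c)] If $\lambda>\lambda_c(t)$ and $p_{10},p_{01}=\Omega(1/n)$, then
\[
\phi^*=\begin{cases}\Pr[Y>2t]&\text{if }R=O(n^{1/t}),\\ \Pr[Y\ge2t]&\text{if }R=\omega(n^{1/t}).\end{cases}
\]
For irrational $t$ these two values agree and no condition on $R/n^{1/t}$ is needed.
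\end{enumerate}
\end{theorem}

For comparison, the vertices of load above $t$, which Du \cite{Du} matches with $o(n)$ errors, correspond to the event $Y>t$.
Forbidding errors thus leaves the critical point where it was, but doubles the level that $Y$ must exceed.

For an integer $t=k$ the iteration stays on $\{0,1\}$, which gives a closed form.

\begin{corollary}\label{cor}
Let $k\ge1$ be an integer, $np_{11}\to\lambda>\lambda_c(k)$, $R=\Theta(n^{1/k})$ and $p_{10},p_{01}=\Omega(1/n)$.
Let $u$ be the largest root of $u=\lambda\Pr[\Poi(u)\ge k]$. Then $\phi^*=\Pr[\Poi(u)\ge2k+1]$.
In particular, if $p_{10}$ and $p_{01}$ are $\Theta(1/n)$ and $\lambda>1$, then
\[
\phi^*=1-e^{-u}\Big(1+u+\frac{u^2}2\Big),\qquad u=\lambda(1-e^{-u})>0 .
\]
\end{corollary}

This is the limiting fraction of vertices with at least $2k+1$ neighbors in the $(k+1)$-core of $H$.
For $k=1$ and $\lambda=2$ it is about $0.215$, although the $3$-core of $H$ is empty whp.

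We also show that $\phi^*=0$ if $np_{11}\to0$.
By \eqref{basic}, every sequence $p$ therefore has a subsequence on which our results determine $\phi^*$, with three exceptions.
Two are the critical cases $nI\sim2\log n$ and $\lambda=\lambda_c(t)>1$.
The third is the upper bound in Theorem~\ref{thm:bounded}(c) when $\min(p_{10},p_{01})=o(1/n)$.
We do not expect the same formula there: if the graphs are isomorphic, the unique common neighbor of two matched vertices can be matched at no risk.

For the subsampling model, the statements $\phi^*=0$ were known \cite{WXY,DD,GLM}.
We include short proofs for general $p$.
The main contributions are Theorem~\ref{thm:growing}(a) and Theorem~\ref{thm:bounded}(b) and (c).

\subsection{Proof outline}
For growing degree we sample a partial matching from a penalized likelihood.
Likelihood weights have both signs, so the monotonicity used in \cite{CKMP} is not available.
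Sampling lets us average over the true part of the output instead of taking a union bound over it.

For bounded degree the guiding estimate is the following.
A set of $d$ vertices that is held in place by $e$ edges is misaligned with posterior probability about $n^dR^{-e}$.
This is small when $e>td$.
To report a linear number of vertices without error it must be $o(1/n)$, which needs $e>t(d+1)$.
So the reported vertex counts twice.

Our estimator finds a matching in which every set has more than $t$ edges per vertex.
It then reports only the vertices that pass the stronger test.
A global count shows that the matching has $o(n)$ wrong pairs, and a count of trees shows that none of them is reported.
The converse uses a switching that moves a small tree onto isolated vertices.
The estimator depends on a globally optimal dense subgraph, while the converse depends only on local neighborhoods.
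Appendix~\ref{app:limit} shows that the two lead to the same solution of \eqref{rde}.

\section{Achievability}
\subsection{Growing degree}
\begin{lemma}\label{lem:moment}
Let $A\subseteq\mu^*$ and let $S$ be a set of $d$ wrong pairs such that $A\cup S$ is a matching. Then
\[
\E\frac{L_\theta(A\cup S)}{L_\theta(A)}\le e^{\kappa d},\qquad \kappa=\frac{1+n\theta^2\chi^2}{2}.
\]
\end{lemma}
\begin{proof}
Let $\bar x$ and $\bar y$ be the standardized edge indicators.
Then $g(x,y)=1+\theta\sqrt\chi\,\bar x\bar y$ and $\E\bar X_a\bar X_b=\sqrt\chi\le1$.
View $A\cup S$ as a partial injection $\sigma$ of $V$.
The ratio is a product over at most $dn$ vertex pairs.
On expanding it, the term indexed by a set $E$ of pairs has mean $(\theta\chi)^{|E|}$ if $\sigma E=E$, and mean zero otherwise.
So the expectation is $\prod_O(1+(\theta\chi)^{|O|})$, taken over the closed orbits $O$ of $\sigma$ on these pairs.
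An orbit of length one comes from a transposition, so there are at most $d/2$ of them.
There are at most $dn/2$ longer orbits.
\end{proof}

This is the cycle and path decomposition of \cite{CKMP}.
As in \cite{WXY}, we control the true pairs separately by concentration.

\begin{lemma}\label{lem:theta}
Under the hypotheses of Theorem~\ref{thm:growing}(a), for each small $\gamma>0$ there is $\theta=\theta(n)\in(0,1)$ such that $J=\E\log g(X_a,X_b)$ satisfies, for large $n$,
\[
nJ\ge(1-\gamma)(2+\epsilon)\log n,\qquad \kappa\le\gamma nJ,
\]
and whp $\log L_\theta(A)=J|A|^2/2+o(n^2J)$ uniformly in $A\subseteq\mu^*$.

If instead $R=n^{o(1)}$ and $nI=O(\log n)$, then whp $\log L_1(A)\le I|A|^2/2+o(n\log n)$ for all $A\subseteq\mu^*$.
\end{lemma}
The proof is in Appendix~\ref{app:theta}.

\begin{proof}[Proof of Theorem~\ref{thm:growing}(a)]
Take $\theta$ from Lemma~\ref{lem:theta}, write $L=L_\theta$, and put $b=(\frac12-2\gamma)nJ$.
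For small enough $\gamma$ we have $b-\kappa\ge(1+\gamma)\log n$. Let
\[
\tau(m)=bm+b\big(m-(1-\gamma)n\big)^+,\qquad W(\mu)=L(\mu)e^{-\tau(|\mu|)} .
\]
The estimator draws $\hmu$ from the set of all matchings with probability proportional to $W$.

We first show that $\hmu$ is large.
The matchings with $\mu\cap\mu^*=A$ have total weight at most
\[
W(A)\sum_S e^{-b|S|}\frac{L(A\cup S)}{L(A)},
\]
where $S$ ranges over the possible sets of wrong pairs.
There are at most $n^{2d}/d!$ sets $S$ of size $d$, so by Lemma~\ref{lem:moment} the sum has mean at most $\exp(n^{1-\gamma})$.
By Markov's inequality, whp it is at most $e^{2n}$ for all $2^n$ sets $A$.
By Lemma~\ref{lem:theta}, $\log W(A)=n^2J(\Phi(|A|/n)+o(1))$, where
\[
\Phi(x)=\frac{x^2}2-\Big(\frac12-2\gamma\Big)\big(x+(x-1+\gamma)^+\big).
\]
This function is convex on $[0,1-\gamma]$ and has slope at least $3\gamma$ on $[1-\gamma,1]$.
Since $\Phi(1)>0=\Phi(0)$, its unique maximum is at $1$.
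As $n^2J\ge n\log n$, for each $\delta>0$ the matchings with $|A|\le(1-\delta)n$ have total weight $o(W(\mu^*))$.
Thus $|\hmu|=n-o(n)$ whp.

Now fix a matching $S$ of $d\ge1$ wrong pairs.
Let $V_S$ be the set of true pairs that share no vertex with $S$.
For $A\subseteq V_S$ put $\pi(A)=W(A)/\sum_{A'\subseteq V_S}W(A')$.
If $|A|+d\ge(1-\gamma/2)n$, then $\tau(|A|+d)-\tau(|A|)\ge bd+b\min(d,\gamma n/2)$. Hence
\[
\Pr\big[\hmu\setminus\mu^*=S,\ |\hmu|\ge(1-\gamma/2)n\big]\le e^{-bd-b\min(d,\gamma n/2)}\sum_{A\subseteq V_S}\E\Big[\pi(A)\frac{L(A\cup S)}{L(A)}\Big].
\]
The weights $\pi$ depend only on edges inside $V_S$, and the ratios depend only on other edges.
They are independent, so the sum is at most $e^{\kappa d}$.
Summing over $S$ gives at most
\[
\sum_{1\le d\le\gamma n/2}n^{-2\gamma d}+\sum_{d>\gamma n/2}\Big(\frac{2e}{\gamma}\,n^{-\gamma}\Big)^d=o(1). \qedhere
\]
\end{proof}

\subsection{Certified pairs}\label{sec:cert}
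In the rest of this section, $np_{11}\to\lambda\in(0,\infty)$ and $R=n^{1/t+o(1)}$.
For a matching $S$ of wrong pairs, let $S^+$ be its union with $V_S$.
This is the maximal extension used in \cite{CKMP}.

\begin{lemma}\label{lem:global}
Whp, for every $d$, we have $\sum_{|S|=d}R^{e_{S^+}(S)}\le C^nn^d$, where the sum is over matchings of wrong pairs.
\end{lemma}
The proof is in Appendix~\ref{app:global}.
The lemma is a weighted version, for general $p$, of the orbit estimates of Ding and Du \cite{DD} and the self-overlap bound of Vassaux \cite{Vassaux}.
It says nothing about $o(n)$ wrong pairs, for which we need the next lemma.

A \emph{pattern} of type $(d,e)$ is a tree $F$ with $e$ edges and a connected set of $d$ \emph{inner} nodes, such that all other nodes are leaves.
These leaves are the \emph{anchors}.
A \emph{false copy} of $F$ is a pair of embeddings $\psi_a:F\to G_a$ and $\psi_b:F\to G_b$ that, as maps into $V$, agree on every anchor and differ on every inner node.

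\begin{lemma}\label{lem:trees}
The expected number of false copies of patterns of type $(d,e)$ and maximum degree at most $\Delta$ is at most $(C\Delta)^{e+1}n^{d+1}R^{-e}$.
\end{lemma}
\begin{proof}
There are at most $C^{e+1}$ patterns and $n^{e+1}$ maps $\psi_a$.
Let $E_0$ be the set of edges of $F$ that $\psi_b$ sends to edges of $\psi_a(F)$.
An anchor has only one edge, and the two images of that edge differ.
So $E_0$ contains no edge at an anchor, and it splits the inner nodes into $d-|E_0|$ components.
Given $\psi_a$ and $E_0$, there are therefore at most $n^{d-|E_0|}\Delta^{|E_0|}$ choices of $\psi_b$.
Both maps are embeddings with probability $(q_aq_b)^eR^{|E_0|}=p_{11}^eR^{|E_0|-e}$.
Now use $p_{11}=O(1/n)$ and $R=O(n)$, and sum over the at most $2^e$ sets $E_0$.
\end{proof}

Let $e_d$ be the least integer with $n^{d+1}R^{-e_d}\to0$. Then $e_d\ge t(d+1)$.
Fix $s>t$ and put $s'=(s+t)/2$.
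Choose $\zeta>0$ and an integer $\ell$ such that
\begin{equation}\label{constants}
\ell(s'/t-1)>2\qquad\text{and}\qquad(1+\zeta)(s'd+1)<sd\quad\text{for all }d\ge\ell .
\end{equation}
By the usual first moment bound, there is $\eta>0$ such that whp every set of $m\le\eta n$ vertices of $H$ spans at most $(1+\zeta)m$ edges.

\begin{definition}
A matching $\mu$ is a \emph{certificate} if
\begin{enumerate}
\item[(i)] $e_\mu(S)\ge s|S|$ for all $S\subseteq\mu$;
\item[(ii)] $G_\mu$ has maximum degree at most $\log n$, and every set of $m\le\eta n$ of its vertices spans at most $(1+\zeta)m$ edges.
\end{enumerate}
It \emph{certifies} $v\in\mu$ if the ball of radius $\ell$ around $v$ in $G_\mu$ induces a tree, and $e_\mu(S)\ge e_{|S|}$ for every connected $S\ni v$ with $|S|<\ell$.
The estimator selects a certificate with the largest number of certified pairs and outputs those pairs.
\end{definition}

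\begin{lemma}\label{lem:sound}
Whp no certificate certifies a wrong pair.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trees}, whp there is no false copy of type $(d,e_d)$ with $d<\ell$.
The expected number of false copies of type $(d,\lceil s'd\rceil)$ with $d\ge\ell$ and degree at most $\log n$ is at most
\[
\sum_{d\ge\ell}n^{1-(s'/t-1-o(1))d}=o(1).
\]
Assume that there are none of either kind, and that the conclusion of Lemma~\ref{lem:global} holds.

Let $\mu$ be a certificate and $S_0=\mu\setminus\mu^*$.
By (i) and Lemma~\ref{lem:global}, $R^{s|S_0|}\le C^nn^{|S_0|}$, so $|S_0|=o(n)$.
Suppose that $v\in S_0$ is certified.
Let $S$ be its component in $G_\mu[S_0]$ and let $d=|S|$.
All neighbors of $S$ outside $S$ are true pairs.
Take a spanning tree of $S$ and one edge to each such neighbor.
This is a false copy of a pattern of some type $(d,e)$.
Deleting anchors gives false copies of all types $(d,e')$ with $d-1\le e'\le e$.

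If $d<\ell$, then $S$ and its neighbors induce a tree, so $e=e_\mu(S)\ge e_d$.
This is a contradiction.
If $d\ge\ell$, we must have $e<s'd$.
Then $S$ and its neighbors form a set of fewer than $s'd+1=o(n)$ vertices that spans at least $sd$ edges.
This contradicts (ii) and \eqref{constants}.
\end{proof}

\subsection{The number of certified pairs}
For $U\subseteq V$ let $f_s(U)=e(U)-s|U|$, where $e(U)$ counts the edges of $H[U]$.
This function is supermodular. Let $K_s$ be its largest maximizer.
It is the set of vertices whose balanced load is at least $s$; see \cite[Lemma~2.1]{Du}.

\begin{theorem}[\cite{AS}]\label{thm:AS}
Let $np_{11}\to\lambda>1$.
For $s<\varrho(\lambda)$, whp $|K_s|=\Omega(n)$.
For all $s$ outside a countable set and all $\ell$, the empirical distribution of the balls of radius $\ell$ in $H$, with the vertices of $K_s$ marked, converges in probability to a law that depends only on $\lambda$, $s$ and $\ell$.
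\end{theorem}
The first claim is in Theorems~1 and~3 of \cite{AS}.
The second follows from the joint convergence of the graph and its loads, which is established in their proof of the continuity of balanced loads.
The exceptional $s$ are the atoms of the limiting load distribution.

For a fixed vertex $v$ define
\[
\Xi_s(v)=s+\max_{U\ni v}f_s(U)-\max_{U\not\ni v}f_s(U).
\]

\begin{lemma}\label{lem:limit}
Let $\lambda>\lambda_c(t)$ and $Y=Y_{\lambda,t}$.
For all real $y$ and $\delta>0$, there are non-exceptional $s>t$ arbitrarily close to $t$ with
\[
\liminf_n\Pr[\Xi_s(v)>y]\ge\Pr[Y>y]-\delta .
\]
Moreover $Y$ is unbounded, and almost surely $Y=i-jt$ for some integers $i,j\ge0$.
\end{lemma}
The proof is in Appendix~\ref{app:limit}.
The last statement shows that $\Pr[Y=2t]=0$ for irrational $t$.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(b)]
Let $K=K_s$, viewed as a subset of $\mu^*$.
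For $S\subseteq K$,
\[
e_K(S)-s|S|=f_s(K)-f_s(K\setminus S)\ge0 .
\]
So $K$ satisfies (i), and whp it satisfies (ii).
If $\Xi_s(v)>s$, then $v\in K$, and the same difference is at least $\Xi_s(v)-s$ whenever $v\in S$. Hence
\begin{equation}\label{margin}
e_K(S)\ge t(|S|-1)+\Xi_s(v)\qquad\text{for }v\in S\subseteq K .
\end{equation}

Take $y=2t$ and $s<y$.
If $\Xi_s(v)>y$, then \eqref{margin} gives $e_K(S)>t(|S|+1)$, and so $e_K(S)\ge e_{|S|}$.
The ball around $v$ is a tree whp, so $v$ is certified with probability at least $\Pr[\Xi_s(v)>y]-o(1)$.
Whether $K$ certifies $v$ is determined by the marked ball of radius $\ell$.
By Theorem~\ref{thm:AS} and Lemma~\ref{lem:limit}, whp $K$ certifies at least $(\Pr[Y>y]-2\delta)n$ pairs.
The estimator outputs at least as many, and by Lemma~\ref{lem:sound} they are all true.

It remains to treat $R=\omega(n^{1/t})$ with $t$ rational, say with denominator $j$.
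Here $t>1$ by \eqref{basic}, and $e_d=\lceil t(d+1)\rceil$.
Take $y=2t-1/j>t$ and $s<y$.
If $\Xi_s(v)>y$, then \eqref{margin} and integrality give $e_K(S)\ge t(|S|+1)$.
The same argument now gives $\phi^*\ge\Pr[Y>y]\ge\Pr[Y\ge2t]$.
\end{proof}

\section{Converse}
\subsection{Below the thresholds}
For $A\subseteq\mu^*$ let $Z_A$ be the sum of $L_1(\mu)$ over the bijections with $\mu\cap\mu^*=A$.

\begin{lemma}\label{lem:zero}
Suppose that for each $\delta>0$ there is $c>0$ such that whp $Z_A\le n!\,n^{-cn}$ for all $A$ with $|A|\ge\delta n$. Then $\phi^*=0$.
\end{lemma}
\begin{proof}
The average of $L_1(\mu)$ over all bijections is the likelihood ratio of the correlated pair of graphs against an independent pair.
It is therefore at least $1/n$ with probability at least $1-1/n$.
So whp every subset of $\mu^*$ of size at least $\delta n$ has posterior probability at most $\beta=n2^nn^{-cn}$ of being correct.
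The event that $\hmu$ is correct and has posterior probability at most $\beta$ of being correct has probability at most $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}(b)]
By \eqref{basic}, $R=n^{o(1)}$ in both cases, and $\chi\le n^{-1+o(1)}$.
So for $\theta=1$ we have $\kappa\le1$ when $n$ is large.
Lemma~\ref{lem:moment} and Markov's inequality show that whp $Z_A\le e^{2n}(n-|A|)!\,L_1(A)$ for all $A$.
By Lemma~\ref{lem:theta},
\[
\log L_1(A)\le(1-\epsilon/2)|A|\log n+o(n\log n).
\]
Since $(n-|A|)!\le n!\,e^nn^{-|A|}$, Lemma~\ref{lem:zero} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(a)]
Whp $e(A)\le t|A|-cn$ for all $|A|\ge\delta n$.
For $\lambda>1$ this holds because $\varrho(\lambda)<t$.
For $\lambda\le1$ it holds because $H$ is a forest after deleting $o(n)$ edges, and all but $\delta n/2$ of its vertices lie in components of bounded size.

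We have $r(1,0),r(0,1)\le1$ and $r(0,0)=1+O(1/n)$, so $L_1(\mu)\le C^nR^{e(\mu)}$.
Lemma~\ref{lem:global} gives
\[
Z_A\le C^nR^{e(A)}n^{n-|A|}\le n^{n-cn/t+o(n)},
\]
and Lemma~\ref{lem:zero} applies.
\end{proof}

\subsection{Switching}
Now let $F$ be a fixed pattern of type $(d,e)$ with one inner node chosen as the root.
For a set $T$ of inner nodes, let $e_F(T)$ count the edges whose ends are both in $T$ or among the anchors.
Call $F$ \emph{weak} if
\[
R^{e_F(T)}=O(n^{|T|+1})\qquad\text{for every $T$ that contains the root.}
\]
An element $v$ of a bijection $\mu$ \emph{has pattern $F$} if $F$ embeds in $G_\mu$ with its root at $v$, in such a way that the image contains every edge of $G_\mu$ that meets the image of an inner node.

\begin{lemma}\label{lem:switch}
Let $np_{11}\to\lambda\in(0,\infty)$ and $p_{10},p_{01}=\Omega(1/n)$, and let $F$ be weak.
If $\hmu\subseteq\mu^*$ whp, then whp only $o(n)$ elements of $\hmu$ have pattern $F$ in $H$.
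\end{lemma}
\begin{proof}
For $v\in\mu$, let $X(v,\mu)$ count the pairs of embeddings $\psi_a:F\to G_a$ and $\psi_b:F\to G_b$ that send the root to $v$ and every anchor to an element of $\mu$.

We bound $\E X(v,\mu^*)$.
There are at most $n^e$ maps $\psi_a$.
Let $T$ be the set of inner nodes that $\psi_b$ sends into the image of $\psi_a$. It contains the root.
Given $\psi_a$ and $T$, there are $O(n^{d-|T|})$ maps $\psi_b$.
The two images share at most $e_F(T)$ edges, so both maps are embeddings with probability at most $p_{11}^eR^{e_F(T)-e}$.
As $F$ is weak, $\E X(v,\mu^*)=O(n^{d+1}R^{-e})$.

Fix $\delta>0$ and a large constant $B$.
Call $v\in\mu$ \emph{tame} if $X(v,\mu)\le Bn^{d+1}R^{-e}$.
Condition on the two graphs and on $\hmu$.
Let $\mathcal G$ be the set of bijections $\mu\supseteq\hmu$ for which $G_\mu$ has at least $e^{-\lambda}n/2$ isolated vertices and at least $\delta n/2$ tame elements of $\hmu$ have pattern $F$.
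By Markov's inequality, the probability that $\hmu\subseteq\mu^*$ and $\delta n$ elements of $\hmu$ have pattern $F$ is at most
\[
\Pr[\mu^*\in\mathcal G]+O(1/B)+o(1).
\]
So it suffices to show that $\Pr[\mu^*\in\mathcal G]\to0$ for each $B$.

Color the vertices of $\mathcal U_a$ red or blue, and give each pair the color of its first vertex.
A \emph{switch} from $\mu\in\mathcal G$ consists of a tame $v\in\hmu$, an embedding showing that $v$ has pattern $F$, and an ordered $d$-tuple of distinct isolated vertices of $G_\mu$ outside its image.
We require the anchors to be red, and the inner nodes and the tuple to be blue.
The switch exchanges the partner of the $i$th inner node with that of the $i$th element of the tuple, for each $i$.

The resulting bijection $\mu'$ does not contain $\hmu$, and $e(\mu')\ge e(\mu)-e$.
Our hypotheses give $\frac{p_{11}p_{00}}{p_{10}p_{01}}=O(R)$.
So the posterior probability of $\mu'$ is at least $cR^{-e}$ times that of $\mu$.
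Averaged over all colorings, each $\mu\in\mathcal G$ has at least $cn^{d+1}$ switches.

Now fix a coloring and $\mu'$, and count the switches that produce $\mu'$.
If there are any, then $|\hmu\setminus\mu'|\le2d$, and their root $v$ lies in this set.
Given $v$, fix one such switch, starting from $\mu_0$.
The bijections $\mu'$ and $\mu_0$ have the same red pairs.
So the embedding of every such switch is counted by $X(v,\mu_0)$, and $v$ is tame for $\mu_0$.
The embedding and $\mu'$ determine the switch.
Hence at most $2dBn^{d+1}R^{-e}$ switches produce $\mu'$.

Sum the posterior probability of $\mu'$ over all switches, and average over the coloring, the graphs and $\hmu$. This gives
\[
cn^{d+1}R^{-e}\Pr[\mu^*\in\mathcal G]\le2dBn^{d+1}R^{-e}\Pr[\hmu\not\subseteq\mu^*],
\]
and the last probability tends to zero.
\end{proof}

For the pattern with a single node, this proof uses only that $np_{11}$ is bounded and that the posterior is nondecreasing in $e(\mu)$.
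So $\phi^*\le1-e^{-\lambda}$ for every $p$ with $np_{11}\to\lambda\in[0,\infty)$, and in particular $\phi^*=0$ if $np_{11}\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(c)]
Fix $h\ge1$ and a vertex $v$ whose ball of radius $h$ in $H$ induces a tree.
Put $\xi_u=1$ at depth $h$.
At smaller depths let $Y_u$ be the sum of $\xi$ over the children of $u$, and let $\xi_u=[1-t+Y_u]_0^1$.
Take as inner nodes $v$ and all vertices joined to $v$ by a path on which $\xi<1$ except possibly at $v$.
Take their other children as anchors.
This defines a pattern $F$, and $v$ has this pattern.

For an inner node $u$, let $b_u$ be the maximum of $e_F(T)-t|T|$ over connected sets $T$ of inner nodes with top vertex $u$. Then
\[
b_u=-t+\#\{\text{anchor children of }u\}+\sum_{\text{inner children }u'}(1+b_{u'})^+ .
\]
By induction $b_u=Y_u-t$, and this is negative for $u\ne v$.
Splitting $T$ into components, we get
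\[
e_F(T)\le t(|T|-1)+Y_v\qquad\text{for every }T\ni v .
\]
So $F$ is weak if $Y_v<2t$.
If $R=O(n^{1/t})$, it is also weak when $Y_v=2t$.

The empirical law of $Y_v$ converges in probability to the law of an iterate $Y^{(h)}$ of \eqref{rde} started from $\xi\equiv1$.
For each $\delta>0$, finitely many patterns account for all but $\delta n$ vertices whp.
Lemma~\ref{lem:switch} gives $\phi^*\le\Pr[Y^{(h)}\ge2t]$, and letting $h\to\infty$ gives $\phi^*\le\Pr[Y\ge2t]$.

If $R=O(n^{1/t})$, it gives $\phi^*\le\Pr[Y^{(h)}>2t]$.
For rational $t$ all the $Y^{(h)}$ lie in one lattice, so this tends to $\Pr[Y>2t]$.
For irrational $t$ we have $\Pr[Y=2t]=0$ by Lemma~\ref{lem:limit}.
Part (b) supplies the matching lower bounds.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:theta}}\label{app:theta}
Let $w=\log g(X_a,X_b)$, so that $J=\E w$.
Concavity of the logarithm gives $\log g\ge\theta\log r$, and so $J\ge\theta I$.
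Concavity of $r\mapsto r/(1-\theta+\theta r)$ gives $\E e^{-w}\le1$.
If $w\le M$ with $M\ge0$, then $e^{-w}-1+w\ge w^2/(2+2M)$. Hence
\begin{equation}\label{var}
\E w^2\le2(1+M)J .
\end{equation}

For the second part take $\theta=1$ and $M=\log R=o(\log n)$.
By \eqref{var} and the one-sided Bernstein inequality, $\log L_1(A)$ exceeds its mean by $\delta n\log n$ with probability $e^{-\omega(n)}$.
Take a union bound over $A$.

For the first part let $M$ be the maximum of $|\log g|$.
The same argument, applied to $w$ and $-w$, gives the uniform estimate provided that $nJ/(1+M)\to\infty$.
We check this and the two stated inequalities in two cases.

\emph{Case $R\le n^{1/4}$.}
Take $\theta=\min(1-\gamma,\gamma I/\chi^2)$.
Then $\theta^2\chi^2\le\gamma J$ and $M\le\log R+\log(1/\gamma)$.
If $\theta=1-\gamma$, then $J\ge(1-\gamma)I$.
Also $nI\ge\max(\log n,np_{11}(\log R-1))$, so $nJ/(1+M)\to\infty$.
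Otherwise \eqref{basic} gives $nJ\ge\gamma nI^2/\chi^2\ge\gamma\sqrt n/4$, which is much larger than both $\log n$ and $M$.

\emph{Case $R>n^{1/4}$.}
Take $\theta=n^{1/8}/R$.
Then $g(1,1)\ge n^{1/8}$, $g(0,0)\ge1$ and $M\le\log n$.
For each of the other two cells, $p_{xy}\log g\ge\theta(p_{xy}-q_{xy})\ge-p_{11}$.
So $J\ge p_{11}(\frac18\log n-2)$, and $nJ/\log n\to\infty$.
For large $n$,
\[
\chi=\frac{(p_{11}-q_aq_b)^2}{q_aq_b(1-q_a)(1-q_b)}\le2p_{11}R .
\]
Therefore $\theta^2\chi^2\le4p_{11}^2n^{1/4}\le4p_{11}=o(J)$. \qed

\section{Proof of Lemma~\ref{lem:global}}\label{app:global}
View $S$ as an injection $\sigma$, without fixed points, from a $d$-set $D\subseteq V$ to $V$.
Then $S^+$ extends $\sigma$ by the identity on $V\setminus(D\cup\sigma D)$.
Let $E$ be a set of vertex pairs in the domain of $S^+$, each meeting $D$.
Call $(\sigma,E)$ \emph{present} if $E\subseteq G_a$ and $\sigma E\subseteq G_b$.
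It suffices to bound the sum of $R^{|E|}$ over present $(\sigma,E)$.

Under $\sigma$, the set $E$ splits into maximal chains and closed orbits, and these are present independently.
A chain of length $j$ is present with probability $q_ap_{11}^{j-1}q_b=p_{11}^j/R$.
A closed orbit of length $j$ is present with probability $p_{11}^j$.
In an even cycle of $\sigma$, the pairs of opposite vertices form one orbit, which we call \emph{special} as in \cite{DD}.
The \emph{type} of $(\sigma,E)$ records $d$, the number $z$ of cycles of $\sigma$ in $D$, the size $m=|E|$, the number $h$ of chains, and the number $k$ of closed orbits that are not special.

There are at most $4^nn^{d-z}$ choices of $\sigma$.
Indeed, choose $D$ and reveal $\sigma$ by following its paths and cycles; the $z$ steps that close a cycle only need to be marked.
To specify $E$, choose a starting pair for each chain and each non-special orbit, in at most $\binom{n^2}{h+k}\le e^nn^{h+k}$ ways.
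Then choose their lengths in at most $2^m$ ways, and the special orbits in at most $2^n$ ways.

There are polynomially many types.
By Markov's inequality, whp the number $N$ of present $(\sigma,E)$ of each type satisfies
\begin{equation}\label{count}
N\le C^{n+m}n^{d-z-(m-h-k)}R^{-h}\le C^{n+m}n^{d-z}R^{k-m}.
\end{equation}
The second inequality uses $R=O(n)$ and $m\ge h+k$.
Present closed orbits lie in $H$, so whp $k=O(n)$ whenever $N\ge1$.
Then \eqref{count} forces $m=O(n)$.

We claim that every present $(\sigma,E)$ has $k\le z+O(n/\log n)$.
For $j\ge2$, let $z_j$ count the cycles of length $j$.
The endpoints of a pair in a closed orbit are fixed or lie on cycles.
Let $k_j$ count the non-special closed orbits for which the longer of these cycles has length $j$.
Such an orbit has length at least $j$.

Restrict $\sigma$ to its cycles of length at most $i$, and restrict $E$ to the orbits counted by $k_2,\dots,k_i$.
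The result is present and has no chains.
The first inequality of \eqref{count}, with $N\ge1$, yields
\[
\sum_{j\le i}(j-1)k_j\le\sum_{j\le i}(j-1)z_j+O(n/\log n),
\]
uniformly in $i$.
Multiply by $1/(i(i-1))$ and sum over all $i\ge2$.
Since $\sum_{i\ge j}1/(i(i-1))=1/(j-1)$, this proves the claim.

Now \eqref{count} gives $NR^m\le C^nn^{d-z}R^{z+O(n/\log n)}\le C^nn^d$.
Summing over the types completes the proof. \qed

\section{Proof of Lemma~\ref{lem:limit}}\label{app:limit}
\subsection{The limit solves the fixed point equation}
For a set $N$ of vertices of a finite graph, let
\[
\Xi_s(N)=\max_U\big(f_s(U)+|N\cap U|\big)-\max_Uf_s(U),\qquad \xi_s(u)=\Xi_s(\{u\})\in[0,1].
\]
The quantity called $\Xi_s(v)$ in the main text is $\Xi_s(N_v)$ computed in $H-v$, where $N_v$ is the neighborhood of $v$.
Distinguishing whether $v\in U$ shows that, in $H$,
\begin{equation}\label{add}
\xi_s(v)=[1-s+\Xi_s(v)]_0^1 .
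\end{equation}
Write $K=K_s$.
Let $\xi_s^\ell(u)$ be the maximum of $0$ and of $1+f_s(K\cup W)-f_s(K)$ over connected sets $W\ni u$ with $|W|\le\ell$.
It is determined by the marked ball of radius $\ell$.
It is at most $\xi_s(u)$, and it equals $1$ on $K$.

\begin{lemma}\label{lem:local}
We have $\Xi_s(N)\ge\sum_{u\in N}\xi_s(u)$.
If $s<s'$, $\ell\ge|N|/(s'-s)$, and the points of $N$ are at distance more than $\ell$ from each other, then $\Xi_{s'}(N)\le\sum_{u\in N}\xi_s^\ell(u)$.
\end{lemma}
\begin{proof}
Let $U_1$ and $U_2$ be optimal for disjoint sets $N_1$ and $N_2$.
Supermodularity gives $f_s(U_1\cup U_2)\ge f_s(U_1)+f_s(U_2)-\max f_s$.
So $\Xi_s(N_1\cup N_2)\ge\Xi_s(N_1)+\Xi_s(N_2)$, which proves the first claim.

For the second, let $U$ be optimal for $\Xi_{s'}(N)$, and let $W$ range over the components of $U\setminus K$. By supermodularity,
\[
f_{s'}(U)-f_{s'}(U\cap K)\le f_{s'}(U\cup K)-f_{s'}(K)=\sum_W\big(f_s(K\cup W)-f_s(K)-(s'-s)|W|\big).
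\]
Add $|N\cap W|$ to each term, and recall that $f_s(K\cup W)\le f_s(K)$.
A term with $|W|>\ell$ or with $N\cap W=\emptyset$ is then at most zero.
Any other $W$ contains exactly one $u\in N$ and contributes at most $\xi_s^\ell(u)$.
Each $u\in N\cap K$ contributes at most $1=\xi_s^\ell(u)$.
\end{proof}

For non-exceptional $s$, Theorem~\ref{thm:AS} shows that the empirical law of $\xi_s^\ell$ in $H$ converges in probability to a deterministic law.
Let $Q_s$ be the increasing limit of these laws as $\ell\to\infty$.
Lemma~\ref{lem:local} gives $\xi_{s'}^{\ell'}\le\xi_{s'}\le\xi_s^\ell$ for $s<s'$ and large $\ell$.
So $Q_s$ is stochastically nonincreasing in $s$.
Call $s$ \emph{regular} if it is non-exceptional and a continuity point of this family.
All but countably many $s$ are regular, and for them the empirical law of $\xi_s$ converges to $Q_s$.

The same holds in $H-v$.
The set $N_v$ is independent of $H-v$, its size is asymptotically $\Poi(\lambda)$, and its points are far apart whp.
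By Lemma~\ref{lem:local}, for regular $s$ the variable $\Xi_s(v)$ converges in law to the sum $Y_s$ of $\Poi(\lambda)$ independent samples from $Q_s$.
By \eqref{add}, $Q_s$ solves \eqref{rde} with parameter $s$.
It is nonzero for $s<\varrho(\lambda)$, because $\xi_s=1$ on $K_s$.

\subsection{Solutions with finite clusters}
Take any solution of \eqref{rde}.
On the Galton-Watson tree with $\Poi(\lambda)$ offspring, there is a stationary family of messages $\xi_u=[1-t+Y_u]_0^1$, where $Y_u$ is the sum of the messages of the children of $u$.
Down to any given depth, it is obtained by placing independent samples of $\xi$ at that depth and propagating upward.

Call $u$ \emph{saturated} if $Y_u>t$, and \emph{live} if $t-1<Y_u\le t$.
The \emph{cluster} is the set of vertices joined to the root by a path of live vertices.
It is empty if the root is not live.

\begin{lemma}\label{lem:curve}
Let a nonzero solution for $(\lambda,t)$ have an almost surely finite cluster.
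\begin{enumerate}
\item[(a)] It is the largest solution.
\item[(b)] Suppose that a nonzero solution for $(\lambda_1,t)$, with $\lambda_1<\lambda$, also has an almost surely finite cluster.
Let $a_1$ be $\lambda_1$ times the probability that its root is saturated.
Then the mean cluster size of the first solution is at most $\dfrac{\log(\lambda/a_1)}{a_1\log(\lambda/\lambda_1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We encode a solution by the measure $\nu=\lambda\operatorname{Law}(\xi)|_{(0,1]}$.
Then $Y$ is compound Poisson with intensity $\nu$.
We write $\|\cdot\|$ for total mass.

\emph{Two parameters.}
Define \emph{configurations} recursively.
A configuration $\tau$ consists of an integer $j\ge0$ and a finite multiset of shapes, with $k_{\tau'}$ copies of the shape $\tau'$.
Its value, size and coefficient are
\[
x_\tau=1-t+j+\sum k_{\tau'}x_{\tau'},\qquad|\tau|=1+\sum k_{\tau'}|\tau'|,\qquad c_\tau=\frac1{j!}\prod\frac{c_{\tau'}^{k_{\tau'}}}{k_{\tau'}!}.
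\]
A \emph{shape} is a configuration with value in $(0,1]$.
For $w,a>0$ put
\[
M=\sum_\tau c_\tau w^{|\tau|}a^{x_\tau}\delta_{x_\tau},\qquad\nu=a\delta_1+M|_{(0,1]} .
\]
The recursion says that
\begin{equation}\label{conv}
M=wa^{1-t}\,\delta_{1-t}*\sum_{k\ge0}\frac{\nu^{*k}}{k!} .
\end{equation}
So if $\nu$ is finite, $M$ is $\Lambda=\|M\|$ times the law of $1-t+Y$.
With $M_+=M((1,\infty))$, it follows that $\nu$ is a solution for $(\Lambda,t)$ if $M_+=a$.

For the given solution $\nu_0$, put $a_0=\lambda\Pr[Y>t]>0$ and $w_0=\lambda e^{-\|\nu_0\|}a_0^{t-1}$.
The root has a configuration, given by its number of saturated children and the shapes of its live children.
These counts are independent Poisson variables, and their means add up to $\|\nu_0\|$ because clusters are finite.
By induction on the size, $\lambda$ times the probability of $\tau$ is $c_\tau w_0^{|\tau|}a_0^{x_\tau}$.
So $\nu_0$ is the measure $\nu$ at $(w_0,a_0)$, where $\Lambda=\lambda$ and $M_+=a_0$.

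\emph{A curve of solutions.}
Shapes have values in $(0,1]$, so the series for $\nu$, and hence that for $M$, converges for all $w\le w_0$ and $a>0$.
Both are continuous in total variation there, and smooth for $w<w_0$.
The function
\[
M_+/a=\sum_{x_\tau>1}c_\tau w^{|\tau|}a^{x_\tau-1}
\]
is strictly increasing in both variables.
It tends to $0$ when either variable tends to $0$, and to $\infty$ as $a\to\infty$.
So $M_+=a$ defines a continuous, strictly decreasing function $a(w)$ on $(0,w_0]$.
This function is smooth for $w<w_0$ and tends to $\infty$ as $w\to0$.

We show that $\Lambda$ increases with $a$ along this curve.
Let $\partial_1=w\,\partial/\partial w$ and $\partial_2=a\,\partial/\partial a$.
By \eqref{conv}, $\partial_iM=M*\beta_i$, where
\[
\beta_1=\delta_0+\partial_1\nu,\qquad\beta_2=(1-t)\delta_0+\partial_2\nu .
\]
Both are supported in $[0,1]$, and $B_i=\beta_i([0,1])$ equals $\partial_i\log\Lambda$.
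On $(0,1]$ we have $\partial_1M=\partial_1\nu$ and $\partial_2M=\partial_2\nu-a\delta_1$.
Let $\Pi$ be the mass that $\partial_1\nu\otimes\partial_2\nu$ gives to $\{x+x'>1\}$.
Evaluating $(M*\beta_1*\beta_2)((1,\infty))$ as $\partial_1M*\beta_2$ and as $\partial_2M*\beta_1$ gives
\[
B_2\,\partial_1M_++\Pi=B_1\,\partial_2M_++\Pi-a(B_1-1).
\]
That is, $B_2\,\partial_1M_+-B_1(\partial_2M_+-a)=a$.
Along the curve, $\partial_1M_+\,d\log w+(\partial_2M_+-a)\,d\log a=0$. Therefore
\begin{equation}\label{slope}
\frac{d\log\Lambda}{d\log a}=\frac a{\partial_1M_+}\in\Big(0,\frac1{B_1}\Big].
\end{equation}
For the upper bound we used $\partial_1M_+=(M*\beta_1)((1,\infty))\ge B_1M_+$.

\emph{Proof of (a).}
For $x\in(0,1]$ let $T_w(x)=\nu([x,1])$ at the point $(w,a(w))$.
Let $\bar T\le\lambda$ be the same function for the largest solution for $(\lambda,t)$.
Since $T_w\ge a(w)$, we have $\bar T\le T_w$ for small $w$.

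Suppose that $\bar T\le T_w$ for some $w<w_0$.
Then the corresponding variables $Y$ are stochastically ordered.
Every solution satisfies $T(x)=\Lambda\Pr[Y\ge t-1+x]$ with its own parameter $\Lambda$, so $\bar T\le(\lambda/\Lambda)T_w$.
Here $\Lambda>\lambda$ by \eqref{slope}, and $T_w\ge a(w)>0$.
Since $T_w$ is continuous in $w$ for the uniform norm, $\bar T\le T_w$ persists for slightly larger $w$.
It is also a closed condition, so it holds at $w_0$.

\emph{Proof of (b).}
Let $(w_1,a_1)$ be the parameters of the second solution.
Of the two points, the one with smaller $w$ lies on the curve through the other.
By \eqref{slope}, $w_0<w_1$ and $a_1<a_0\le\lambda$.
We have $B_1=1+\sum c_\tau|\tau|w^{|\tau|}a^{x_\tau}$, summed over shapes.
So on the arc between the two points, $B_1\ge(a_1/a_0)B_1(w_0,a_0)$.
Integrating \eqref{slope} gives
\[
\log\frac\lambda{\lambda_1}\le\frac{a_0\log(a_0/a_1)}{a_1B_1(w_0,a_0)} .
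\]
Finally, $B_1(w_0,a_0)-1$ is $\lambda$ times the mean cluster size.
\end{proof}

\subsection{Conclusion}
We first show that $Q_s$ has a finite cluster for almost every $s\ge1$.
The mean of $Q_s$ is monotone in $s$, so it has a finite derivative, along regular values, at almost every regular $s$.
Fix such an $s$, a regular $s'>s$, and a depth $h$.
Couple the messages $\xi$ for $Q_s$ and $\xi'$ for $Q_{s'}$ so that $\xi'\le\xi$ at depth $h$, and hence at all smaller depths.
At a vertex $u$ that is live for $s$,
\[
\xi_u-\xi_u'\ge\min\big(\xi_u,\ s'-s+Y_u-Y_u'\big).
\]
Let $\mathcal C_h$ be the part of the cluster for $s$ at depths less than $h$.
By induction, when $\mathcal C_h$ is nonempty the difference at the root is at least
\[
\min\Big((s'-s)|\mathcal C_h|,\ \min_{u\in\mathcal C_h}\xi_u\Big).
\]
The second entry is positive.
Divide by $s'-s$, let $s'\downarrow s$, and apply Fatou's lemma.
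This bounds $\E|\mathcal C_h|$ by the absolute value of the derivative, uniformly in $h$.
So the cluster is almost surely finite.

Now choose $\lambda_1$ with $\lambda_c(t)<\lambda_1<\lambda$.
Let $s\downarrow t$ along regular values below $\varrho(\lambda_1)$ at which the solutions for both $\lambda$ and $\lambda_1$ have finite clusters.
The quantity $a_1$ of Lemma~\ref{lem:curve}(b) is positive and nondecreasing along this sequence.
So the mean cluster size of $Q_s$ stays bounded.

The laws $Q_s$ increase to a nonzero solution $Q$ of \eqref{rde} with parameter $t$.
Couple the messages at depth $h$ so that they increase to their limits.
Then each $Y_u$ increases to its limit.
If that limit lies in $(t-1,t]$, then $u$ is live for all $s$ close enough to $t$.
By Fatou's lemma, $Q$ has finite mean cluster size.
By Lemma~\ref{lem:curve}(a), $Q$ is the largest solution.

Thus $Y_s$ increases in law to $Y=Y_{\lambda,t}$, and $\Pr[Y_s>y]\to\Pr[Y>y]$.
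Since $\Xi_s(v)$ converges in law to $Y_s$, the first claim of Lemma~\ref{lem:limit} follows.
The variable $Y$ is unbounded because $Q$ is nonzero.
The value of a shape $\tau$ is an integer minus $t|\tau|$, which gives the last claim. \qed

\begin{thebibliography}{99}
\bibitem{AH} T. Ameen and B. Hajek. Robust graph matching when nodes are corrupt. ICML, 2024. arXiv:2310.18543.
\bibitem{AS} V. Anantharam and J. Salez. The densest subgraph problem in sparse random graphs. \emph{Ann. Appl. Probab.} 26(1):305--327, 2016.
\bibitem{CWY} J. Cheng, Z. Wang, and L. Ying. Near-quadratic error-free graph matching above Otter's threshold via approximate local tree correlation testing. arXiv:2611.02281, 2026.
\bibitem{CK} D. Cullina and N. Kiyavash. Exact alignment recovery for correlated Erd\H{o}s-R\'enyi graphs. arXiv:1711.06783, 2017.
\bibitem{CKMP} D. Cullina, N. Kiyavash, P. Mittal, and H. V. Poor. Partial recovery of Erd\H{o}s-R\'enyi graph alignment via $k$-core alignment. arXiv:1809.03553, 2018.
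\bibitem{DD} J. Ding and H. Du. Matching recovery threshold for correlated random graphs. \emph{Ann. Statist.} 51(4), 2023. arXiv:2205.14650.
\bibitem{Du} H. Du. Optimal recovery of correlated Erd\H{o}s-R\'enyi graphs. arXiv:2502.12077, 2025.
\bibitem{GLM} L. Ganassali, M. Lelarge, and L. Massouli\'e. Impossibility of partial recovery in the graph alignment problem. COLT, 2021.
\bibitem{GRS} J. Gaudio, M. Z. R\'acz, and A. Sridhar. Exact community recovery in correlated stochastic block models. COLT, 2022. arXiv:2203.15736.
\bibitem{Hajek} B. Hajek. Performance of global load balancing by local adjustment. \emph{IEEE Trans. Inform. Theory} 36:1398--1414, 1990.
\bibitem{MWXY} C. Mao, Y. Wu, J. Xu, and S. H. Yu. Random graph matching at Otter's threshold via counting chandeliers. STOC, 2023.
\bibitem{PG} P. Pedarsani and M. Grossglauser. On the privacy of anonymized networks. KDD, 2011.
\bibitem{RS} M. Z. R\'acz and A. Sridhar. Matching correlated inhomogeneous random graphs using the $k$-core estimator. ISIT, 2023. arXiv:2302.05407.
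\bibitem{Vassaux} L. Vassaux. Graph alignment in sparse inhomogeneous models via self-overlap. arXiv:2607.14948, 2026.
\bibitem{WXY} Y. Wu, J. Xu, and S. H. Yu. Settling the sharp reconstruction thresholds of random graph matching. \emph{IEEE Trans. Inform. Theory} 68(8), 2022. arXiv:2102.00082.
\end{thebibliography}

\end{document}
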